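\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbH}{{\mathbb{H}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Spectral sets of periodic SMP matrices:\\ a short proof of the comb parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moale and Yuditskii that parametrizes the spectra of periodic SMP matrices by conformal maps onto hyperbolic comb regions. The spectral part is reduced to a degree count in a determinant and to the residue theorem. The conformal map comes from a single mountain pass construction, which needs no classification of critical points.
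\end{abstract}

\section{Introduction}

The aim of this note is an elementary proof of the description, due to Moale and Yuditskii \cite{MY}, of the spectra of periodic SMP (Strong Moment Problem) matrices. These 5-diagonal matrices arise from orthogonal Laurent polynomials on the real axis, as CMV matrices \cite{Sim} do on the unit circle.

Let $\{e_n\}$ be the standard basis of $\ell^2(\bbZ)$. A bounded invertible self-adjoint operator $A$ is an \emph{SMP matrix} if both $A$ and $A^{-1}$ are 5-diagonal and their outer entries $r_n=\langle Ae_{n-2},e_n\rangle$, $\rho_n=\langle A^{-1}e_{n-2},e_n\rangle$ satisfy
\begin{equation}\label{smp}
r_{2n}=0,\qquad \rho_{2n+1}=0 .
\end{equation}
Thus we have the three-term relations
\begin{equation}\label{three}
\begin{split}
Ae_{2n}&=\bar p_{2n}e_{2n-1}+q_{2n}e_{2n}+p_{2n+1}e_{2n+1},\\
A^{-1}e_{2n-1}&=\bar\pi_{2n-1}e_{2n-2}+\sigma_{2n-1}e_{2n-1}+\pi_{2n}e_{2n}.
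\end{split}
\end{equation}
The matrix is \emph{generic} if all $q_{2n}$ and $\sigma_{2n-1}$ are nonzero. It is then a ratio of two 3-diagonal matrices, which is the starting point of \cite{MY}; degenerate matrices are admitted there as well. In \cite{EnPY} the entries are required to be real, with $r_{2n+1}>0$ and $\rho_{2n}<0$. Our proof covers all these conventions. Necessity is proved under \eqref{smp} alone, and for sufficiency we construct a real generic matrix with these signs.

By a \emph{system of intervals} we mean a nonempty finite union of nondegenerate compact intervals in $\bbR\setminus\{0\}$.

\begin{problem}
Which systems of intervals are spectra of periodic SMP matrices?
\end{problem}

For periodic Jacobi matrices the answer comes in two steps, see \cite{MO,EY}. The spectrum is the preimage of $[-2,2]$ under a polynomial $\Delta$, and $\Delta=2\cosh\phi$, where $\phi$ maps the upper half-plane $\bbH$ conformally onto a slit half-strip. In the SMP case $\Delta$ has two poles and $\phi$ need not be univalent. The comb has to be drawn in the plane of $\sqrt{\phi-\mathrm{const}}$, which leads to the following regions.

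Fix integers $k\ge1$, $0\le m\le k$, and numbers $h_0>0$, $0\le\omega_0\le\pi m$. For $u=x+iy$ put
\[
\zeta(u)=u^2+h_0^2+i\omega_0,\qquad\text{so that}\quad \Re\zeta=x^2-y^2+h_0^2,\quad \Im\zeta=2xy+\omega_0 .
\]
Let $\Pi_k^m$ be the interior of the closure of the set of all $u$ with $x\ne0$ such that
\begin{equation}\label{hyp}
y^2<x^2+h_0^2
\end{equation}
and
\begin{equation}\label{strips}
\pi(m-k)<\Im\zeta<\pi m\ \text{ if } x>0,\qquad 0<\Im\zeta<\pi k\ \text{ if } x<0 .
\end{equation}
We cut $\Pi_k^m$ along parts of $\Gamma=\{u:\Im\zeta(u)\in\pi\bbZ\}$. If $\omega_0\notin\pi\bbZ$, then $\Gamma\cap\Pi_k^m$ consists of the disjoint arcs
\begin{equation}\label{arcs}
\begin{aligned}
&\Im\zeta=\pi\ell, && y>0, && 1\le \ell\le m-1,\\
&\Im\zeta=\pi(\ell-k), && y<0, && m+1\le\ell\le 2k-1 .
\end{aligned}
\end{equation}
Each runs from the hyperbola $\Re\zeta=0$ to infinity, and we remove from it an initial piece of any finite length $h_\ell\ge0$.

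If $\omega_0=\pi\ell_0$, we do the same for $\ell\ne\ell_0,\,k+\ell_0$. The rest of $\Gamma\cap\Pi_k^m$ lies in the cross $X=\bbR\cup(-ih_0,ih_0)$. By a \emph{vertical cut} we mean a segment of $X$ that starts at $ih_0$ or $-ih_0$ and has length in $[0,h_0)$. From $X$ we remove
\begin{itemize}
\item either two vertical cuts, one at each of the ends $\pm ih_0$,
\item or a vertical cut at one end and a T-shaped cut, formed by the segment from the other end to the origin and an interval $[-h_-,h_+]$, $h_\pm\ge0$.
\end{itemize}
For $\ell_0\in\{0,m\}$ the origin is not in $\Pi_k^m$, and only the second possibility occurs. One arm of the T (both arms if $m=0$) is then infinite and lies on $\partial\Pi_k^m$.

A connected open set $\Pi$ obtained in this way is called a \emph{comb region}. These are the regions of \cite[Figs.~1, 2]{MY}, with the special positions of \cite[Section 3.3]{MY} included. Note that
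\begin{equation}\label{bdry}
\text{finite points of $\partial\Pi_k^m$ and of $\partial\Pi$ lie in }\ \Gamma\cup\{\Re\zeta=0\}.
\end{equation}
For large $T$ the set $\Pi\cap\{\Re\zeta>T\}$ has two components, which $\zeta$ maps conformally onto half-strips of height $\pi k$. They define the two \emph{infinite points} of $\Pi$.

\begin{theorem}[Moale and Yuditskii]\label{main}
A system of intervals $E$ is the spectrum of a periodic SMP matrix if and only if there are a comb region $\Pi$ and a conformal map $\theta:\bbH\to\Pi$, sending $0$ and $\infty$ to the infinite points of $\Pi$ in either order, such that $E$ is the $\theta$-preimage of the part of $\partial\Pi$ on the hyperbola $y^2=x^2+h_0^2$.
\end{theorem}

The proof in \cite{MY} rests on the theory of spectral curves \cite{MvM} and on Hardy spaces of character-automorphic functions \cite{SY}. It then studies a hyperelliptic integral separately for each position of its critical points: the Stieltjes case, a complex pair, three real points in one gap, and a list of special cases. Later work treats SMP matrices of period two \cite{EnPY,EPY}, and the related GMP matrices, whose discriminants have simple poles \cite{Ei}. It uses the same Hardy spaces for the inverse problem. We know of no other proof of Theorem~\ref{main}.

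Here the spectral part needs only a determinant and the residue theorem. The geometric part needs path lifting and the maximum principle. Its main point is that the constant $h_0^2+i\omega_0$ is always the value of $\phi$ at the mountain pass of $\Re\phi$ between $0$ and $\infty$. This makes it unnecessary to count or to locate critical points.

Several ideas are borrowed. From \cite{MY} we keep the substitution $\phi=\zeta(\theta)$, the passage from $\Pi$ back to $E$, and the realization of $A$ as a multiplication operator in a basis ordered by the poles at $0$ and $\infty$; for the last idea see also \cite{MvM,SY}. Laurent discriminants appear for period two in \cite{EnPY}, and Lemma~\ref{det} is an analog of a known formula for CMV matrices \cite[Section 11.2]{Sim}. The minimax definition of a pass is classical. So is the use of a flow to prove univalence, cf.\ \cite{Br} and \cite[Section 4]{EY}. Representations of multivalent functions as polynomials in univalent ones go back at least to \cite{Ly}. No result of these works is used in the proofs.

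In Section~\ref{s2} we describe the spectra by Laurent polynomials. Theorem~\ref{main} is proved in Section~\ref{s3}. Section~\ref{s4} is a supplement, which shows that the matrix can be chosen generic.

\section{Spectral sets as preimages under Laurent polynomials}\label{s2}

A real Laurent polynomial $\Delta(\lambda)=d_{-k}\lambda^{-k}+\dots+d_k\lambda^k$, with $k\ge1$ and $d_{\pm k}\ne0$, is called a \emph{discriminant} if the set
\[
E(\Delta)=\{\lambda\in\bbC:\ \Delta(\lambda)\in[-2,2]\}
\]
is real. This set has no isolated points, since $\Delta$ is an open map, so it is a system of intervals.

\begin{theorem}\label{disc}
A system of intervals $E$ is the spectrum of a periodic SMP matrix if and only if $E=E(\Delta)$ for a discriminant $\Delta$.
\end{theorem}

Let $A$ be a periodic SMP matrix. Doubling the period if needed, we write it as $2k$. With $A_{ij}=\langle Ae_j,e_i\rangle$, put
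\[
a(z)_{ij}=\sum_{n\in\bbZ}A_{i+2kn,\,j}\,z^n,\qquad 0\le i,j<2k .
\]
The Fourier transform turns $A$ into multiplication by $a(z)$ on the circle $|z|=1$. Hence $a(z)$ is Hermitian there, $a(z)^{-1}$ is obtained in the same way from $A^{-1}$, and the spectrum of $A$ is the union of the spectra of $a(z)$, $|z|=1$.

\begin{lemma}\label{det}
Let $R=r_1r_3\cdots r_{2k-1}$. There is a real monic polynomial $P$ of degree $2k$, with $P(0)\ne0$, such that
\begin{equation}\label{char}
\det(\lambda-a(z))=P(\lambda)-\lambda^k(Rz+\bar Rz^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the determinant out. Each term takes from the column $j$ either a factor $-A_{j+\delta_j,j}z^{n_j}$, or the factor $\lambda$, in which case we put $\delta_j=n_j=0$. The row numbers $j+\delta_j-2kn_j$ are a permutation of the column numbers, so $\sum\delta_j=2k\sum n_j$. By \eqref{smp}, $|\delta_j|\le2$ for odd $j$ and $|\delta_j|\le1$ for even $j$. Thus $|\sum\delta_j|\le3k$, and only the powers $z^0,z^{\pm1}$ occur. As $a(z)$ is Hermitian on the circle,
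\[
\det(\lambda-a(z))=P(\lambda)+zQ(\lambda)+z^{-1}\overline{Q(\bar\lambda)}
\]
with $P$ real and monic of degree $2k$. A term of $Q$ has $\sum\delta_j=2k$, so at least $k$ of its factors differ from $\lambda$. There are exactly $k$ such factors only if $\delta_j=2$ for all odd $j$, and they then form a $k$-cycle. Hence $Q=-R\lambda^k+{}$lower terms.

The same count, with the parities exchanged, shows that the coefficient $\tilde Q(\lambda)$ of $z$ in $\det(\lambda-a(z)^{-1})$ has degree at most $k$. Both $\det a(z)$ and its reciprocal are Laurent polynomials, so $\det a(z)$ is a monomial. Being real on the circle, it is a constant $d\ne0$. Now
\[
\det(\lambda-a(z))=d\,\lambda^{2k}\det(\lambda^{-1}-a(z)^{-1})
\]
shows that $Q(\lambda)=d\lambda^{2k}\tilde Q(1/\lambda)$ is divisible by $\lambda^k$. Therefore $Q=-R\lambda^k$ and $P(0)=d$.
\end{proof}

For the inverse problem, fix a discriminant $\Delta$ and let $E=E(\Delta)$. Define $w$ in $\bar\bbC\setminus E$ by
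\begin{equation}\label{defw}
w+1/w=\Delta,\qquad |w|<1 .
\end{equation}
This function is holomorphic, and $w(\bar\lambda)=\overline{w(\lambda)}$. Its only zeros are $0$ and $\infty$, both of order $k$. On $E$ it has continuous unimodular limits $w_\pm$ from above and from below. Since $w_-=\bar w_+$, we have $w_+\ne w_-$ except at the finitely many points where $\Delta=\pm2$.

Let $M$ be the linear span of the functions $\lambda^iw^j$, $i,j\in\bbZ$. We regard $f\in M$ as the vector $(f_+,f_-)$ of its boundary values in $L=L^2(E,dx)\oplus L^2(E,dx)$. Put
\begin{align*}
M_{2n-1}&=\{f\in M:\ f=O(\lambda^{-n})\text{ at }0,\quad f=O(\lambda^{n})\text{ at }\infty\},\\
M_{2n}&=\{f\in M:\ f=O(\lambda^{-n-1})\text{ at }0,\quad f=O(\lambda^{n})\text{ at }\infty\}.
\end{align*}
On $M_{2n-1}$ let $c_{2n-1}(f)$ be the coefficient of $\lambda^n$ at $\infty$. On $M_{2n}$ let $c_{2n}(f)$ be the coefficient of $\lambda^{-n-1}$ at $0$. Thus $M_{n-1}=\ker c_n$. Let $F_n$ be the closure of $M_n$ in $L$.

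\begin{lemma}\label{flag}
Each $c_n$ extends to a nonzero bounded functional on $F_n$ with kernel $F_{n-1}$. The union of the spaces $F_n$ is dense in $L$, and their intersection is zero.
\end{lemma}

\begin{proof}
The bilinear form
\[
[f,g]=\frac1{2\pi i}\int_E(f_+g_+-f_-g_-)\,dx
\]
is bounded and nondegenerate on $L$. For $f,g\in M$ the residue theorem gives
\begin{equation}\label{res}
[f,g]=\Res_0 fg\,d\lambda+\Res_\infty fg\,d\lambda .
\end{equation}
A function $\lambda^{j\mp kN}w^N$ with large $N$ has any prescribed order at one of the points $0,\infty$ and a zero of arbitrarily high order at the other. Hence $c_n\ne0$. Taking a suitable multiple of such a function for $g$ in \eqref{res}, we also get $c_n(f)=[f,g]$ on $M_n$. So $c_n$ is bounded, and the kernel of its extension is the closure of $M_{n-1}$.

Let $g\in L$ be orthogonal to all $\lambda^j$ and $\lambda^jw$. Polynomials are dense in $L^2(E,dx)$, so $g_++g_-=0$ and $\bar w_+g_++\bar w_-g_-=0$ almost everywhere. As $w_+\ne w_-$, we get $g=0$. Thus $M=\bigcup M_n$ is dense.

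Finally, for fixed $g\in M$ and sufficiently negative $n$, \eqref{res} shows that $[f,g]=0$ on $M_n$, and hence on $F_n$. A vector $f\in\bigcap F_n$ therefore satisfies $[f,g]=0$ for a dense set of $g$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $E$ be the spectrum of a periodic SMP matrix. Then $R\ne0$, since otherwise $E$ would be finite by \eqref{char}. Put $\Delta=P/(|R|\lambda^k)$. By \eqref{char}, the complex numbers $\lambda$ with $\Delta(\lambda)\in[-2,2]$ are exactly the eigenvalues of the matrices $a(z)$, $|z|=1$. So $\Delta$ is a discriminant and $E=E(\Delta)$.

Conversely, let $E=E(\Delta)$, and let $A$ be multiplication by $\lambda$ in $L$. It is a bounded invertible self-adjoint operator with spectrum $E$. By Lemma~\ref{flag} there is a unique orthonormal basis $\{e_n\}$ of $L$ such that
\[
e_n\in F_n\ominus F_{n-1},\qquad c_{2n-1}(e_{2n-1})>0,\qquad (-1)^nc_{2n}(e_{2n})>0 .
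\]
The definition of $M_n$ gives
\[
AF_{2n-1}\subset AF_{2n}\subset F_{2n+1},\qquad A^{-1}F_{2n-2}\subset A^{-1}F_{2n-1}\subset F_{2n}.
\]
By self-adjointness, $A$ and $A^{-1}$ are 5-diagonal in this basis and satisfy \eqref{smp}. Comparing leading coefficients, we find
\[
r_{2n+1}=\frac{c_{2n-1}(e_{2n-1})}{c_{2n+1}(e_{2n+1})}>0,\qquad
\rho_{2n}=\frac{c_{2n-2}(e_{2n-2})}{c_{2n}(e_{2n})}<0 .
\]
The antiunitary map $f(\lambda)\mapsto\overline{f(\bar\lambda)}$ commutes with $A$, preserves $F_n$ and conjugates $c_n$. It therefore fixes each $e_n$, and the matrix is real.

Multiplication by $w^{-2}$ is unitary, maps $F_n$ onto $F_{n+4k}$, and multiplies leading coefficients by positive numbers. Hence it sends $e_n$ to $e_{n+4k}$. Since it commutes with $A$, the matrix is periodic.
\end{proof}

\section{Proof of the Main Theorem}\label{s3}

By Theorem~\ref{disc}, it remains to show that discriminants and comb regions produce the same sets. We start from a discriminant $\Delta$, and define $w$ by \eqref{defw}. The function $G=-\log|w|$ is continuous in $\bbC\setminus\{0\}$ and symmetric with respect to $\bbR$. It vanishes on $E=E(\Delta)$, and is positive and harmonic elsewhere. Let $\phi$ be a branch of $-\log w$ in $\bbH$, so that
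\[
\Delta=2\cosh\phi,\qquad \Re\phi=G>0 .
\]
The function $\phi$ is continuous up to $\bbR\setminus\{0\}$. It extends analytically across $\bbR\setminus(E\cup\{0\})$, where $\Im\phi\in\pi\bbZ$. Put $V_s=\{\lambda\in\bbH:G(\lambda)>s\}$.

Near each of its two zeros, $w=\pm\xi^k$ in a real local coordinate $\xi$. So for a fixed large $T$, the set $V_T$ consists of two half-neighborhoods $N_0$, $N_\infty$ of $0$ and $\infty$, and $\phi$ maps each of them conformally onto a half-strip of height $\pi k$. We may add a multiple of $\pi i$ to $\phi$, which changes at most the sign of $\Delta$. We may also substitute $-1/\lambda$ for $\lambda$, which is an automorphism of $\bbH$ exchanging the poles. Hence we can assume that, for an integer $m\le k$,
\begin{equation}\label{ends}
\begin{split}
\phi(N_0)&=\{\zeta:\ \Re\zeta>T,\ \ \pi(m-k)<\Im\zeta<\pi m\},\\
\phi(N_\infty)&=\{\zeta:\ \Re\zeta>T,\ \ 0<\Im\zeta<\pi k\}.
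\end{split}
\end{equation}

\subsection{Ascending paths and the mountain pass}

For all real $\omega$ outside a discrete set, the curve $\{2\cosh(s+i\omega):s>0\}$ avoids the real axis and the finitely many critical values of $\Delta$. We call $\lambda\in\bbH$ \emph{regular} if $\omega=\Im\phi(\lambda)$ has this property. Regular points are dense in $\bbH$.

\begin{lemma}\label{ascent}
Each regular point $\lambda$ is the initial point of a path $\lambda_t\in\bbH$, $t\ge0$, with $\phi(\lambda_t)=\phi(\lambda)+t$. This path ends in $N_0$ or in $N_\infty$. If $\phi$ takes the same value at two distinct regular points, then one of their paths ends in $N_0$ and the other in $N_\infty$.
\end{lemma}

\begin{proof}
Away from its critical values the rational function $\Delta$ is a covering, so the curve $2\cosh(\phi(\lambda)+t)$ has a lift $\lambda_t$ starting at $\lambda$. As $\Delta(\lambda_t)$ is never real, the lift stays in $\bbH$. By continuity $\phi(\lambda_t)=\phi(\lambda)+t$, so $\lambda_t\in V_T$ for large $t$. Two lifts of one curve with distinct initial points are distinct at every time, whereas $\phi$ is injective on $N_0$ and on $N_\infty$.
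\end{proof}

Define the height of the pass by
\[
H=\sup_\gamma\,\min_{\lambda\in\gamma}G(\lambda),
\]
where $\gamma$ runs over all paths in $\bbH$ from $N_0$ to $N_\infty$. Clearly $0<H\le T$.

\begin{lemma}\label{pass}
The set $V_H$ has exactly two components, $U_0\supset N_0$ and $U_\infty\supset N_\infty$, and $\phi$ is injective on each of them. They have a common boundary point $\mu\in\bbH\cup\bbR$ with $G(\mu)=H$.
\end{lemma}

\begin{proof}
A component of $V_H$ contains the path of each of its regular points, so it contains $N_0$ or $N_\infty$. It cannot contain both, by the definition of $H$. If $\phi$ took a value twice in one component, then, being open, it would do so at two regular points. This is impossible by Lemma~\ref{ascent}.

Take paths $\gamma_j$ with $\min_{\gamma_j}G\to H$. On each choose a point $\mu_j$ equidistant from $U_0$ and $U_\infty$. Since these sets are open and disjoint, $\mu_j\notin V_H$. So the points $\mu_j$ lie in the compact set $\{G\le H\}$, and $G(\mu_j)\to H$. A limit point $\mu$ is again equidistant from $U_0$ and $U_\infty$, and $G(\mu)=H$. The function $G$ is harmonic near $\mu$, so it has no local maximum there. By the symmetry of $G$, this means that $\mu$ is in the closure of $V_H$. Hence both distances are zero.
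\end{proof}

We now fix the two remaining parameters by
\[
\phi(\mu)=h_0^2+i\omega_0,\qquad h_0=\sqrt H .
\]
Regular points of $U_0$ ascend to $N_0$, so $\pi(m-k)\le\Im\phi\le\pi m$ on $U_0$ by \eqref{ends}. Similarly, $0\le\Im\phi\le\pi k$ on $U_\infty$. Passing to the limit at $\mu$, we get $0\le\omega_0\le\pi m$. In particular $0\le m\le k$, and the set $\Pi_k^m$ is defined.

\subsection{The square root}

\begin{lemma}\label{root}
There is a univalent function $\theta$ in $\bbH$ such that
\[
\theta^2=\phi-\phi(\mu),\qquad \Re\theta>0\ \text{ in }U_0,\qquad \Re\theta<0\ \text{ in }U_\infty .
\]
The origin is a limit point of $\theta(\bbH)\cap i\bbR$.
\end{lemma}

\begin{proof}
Let $c=\phi(\mu)$. Near a point $\nu\in\bbH\cup\bbR$ with $\phi(\nu)=c$ we have $\phi-c=\pm\xi^n$ in a local coordinate $\xi$, which we take real if $\nu$ is real. So near $\nu$ the set $V_H$ is a union of sectors. If $\nu\in\bbH$, there are $n$ sectors, and $\phi$ maps each onto the same small half-disc
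\[
B=\{\zeta:\ |\zeta-c|<\varepsilon,\ \Re\zeta>H\}.
\]
At $\mu$ there are at least two sectors, since $\mu$ is a boundary point of both $U_0$ and $U_\infty$.

Suppose that $\nu\in\bbH$ and $\nu\ne\mu$. A small sector at $\nu$ lies in one of the two components, say in $U_0$. The points of $U_0$ close to $\mu$ lie outside this sector and are also mapped into $B$. This contradicts the injectivity of $\phi$ on $U_0$. Thus $\mu$ is the only possible zero of $\phi-c$ in $\bbH$. If $\mu\in\bbH$, injectivity allows at most one sector in each component, so this zero is double. Hence $\phi-c$ has a holomorphic square root $\theta$ in $\bbH$.

In $V_H$ we have $\Re\theta^2>0$, so $\Re\theta$ has a constant sign on each of $U_0$, $U_\infty$. Let us turn around $\mu$ inside $\bbH$, from one sector to the next. Then $\arg(\phi-c)$ moves from $(-\pi/2,\pi/2)$ to $(3\pi/2,5\pi/2)$, modulo a fixed multiple of $2\pi$. So $\Re\theta$ changes sign, and on the way $\theta$ takes a small nonzero imaginary value. This proves the last assertion. It also shows that the signs on $U_0$ and $U_\infty$ are opposite, and we choose the root that has the stated signs.

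Suppose that $\theta$ takes a value twice. Being open, it does so at two regular points where $\Im\theta^2\ne0$. Along their ascending paths $\Im\theta^2$ is constant, so $\Re\theta$ does not vanish and keeps its sign. But one path ends in $N_0$ and the other in $N_\infty$, where the signs are opposite. Hence $\theta$ is univalent.
\end{proof}

\subsection{The image is a comb region}

Let $\Pi=\theta(\bbH)$. Since $\zeta(\theta)=\phi$, the domain $\Pi$ lies in $\{\Re\zeta>0\}$. By \eqref{ends} and Lemma~\ref{root}, $\Pi$ coincides with $\Pi_k^m$ in the set $\{\Re\zeta>T\}$. A finite point of $\partial\Pi$ is a value of $\theta$ on $\bbR\setminus\{0\}$, where $2\cosh\phi$ is real. So it lies in $\Gamma\cup\{\Re\zeta=0\}$, and by \eqref{bdry} the same holds for $\partial\Pi_k^m$.

Consequently each component of $\{\Re\zeta>0\}\setminus\Gamma$ is either contained in $\Pi$ or disjoint from it, and likewise for $\Pi_k^m$. Such a component contains a point $x+iy$ with $x\neq0$. It then contains the curve $e^tx+ie^{-t}y$, $t\ge0$, along which $\Im\zeta$ is constant and $\Re\zeta$ increases to infinity. So every component meets $\{\Re\zeta>T\}$, and therefore
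\[
\Pi\setminus\Gamma=\Pi_k^m\setminus\Gamma .
\]
As $\Pi$ is open, $\Gamma$ is nowhere dense, and $\Pi_k^m$ is the interior of its closure, we get $\Pi\subset\Pi_k^m$. The set $K=\Pi_k^m\setminus\Pi$ is a relatively closed subset of $\Gamma\cap\Pi_k^m$. It is bounded, because $\Re\zeta\le T$ on it.

No component of $K$ is compact. Indeed, a compact component could be surrounded by a Jordan curve in $\Pi$, whereas $\Pi$ is simply connected. So every component reaches $\partial\Pi_k^m$, and on each arc \eqref{arcs} the set $K$ is an initial piece.

It remains to look at the cross $X$ when $\omega_0\in\pi\bbZ$. If $0\in\Pi$, then $X\setminus\Pi$ consists of two vertical cuts. If $0\notin\Pi$, the component of $X\setminus\Pi$ through the origin contains one half of the segment $(-ih_0,ih_0)$. By the last assertion of Lemma~\ref{root} it does not enter the other half, so it is a T. The only other possible component is a vertical cut in that other half.

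Thus $\Pi$ is a comb region, and $\theta$ sends $0$ and $\infty$ to its infinite points. On $\bbR\setminus\{0\}$ we have $\Re\zeta(\theta)=G$, and $G$ vanishes exactly on $E$. This proves necessity in Theorem~\ref{main}.

\subsection{The converse}

Let $\Pi$ be a comb region and let $\theta$ be as in Theorem~\ref{main}. A conformal map onto a domain with locally connected boundary extends continuously to the boundary, in the spherical metric \cite[Theorem 2.1]{Pom}. This applies here, since $\partial\Pi$ is a finite union of arcs. Put
\[
\Delta(\lambda)=2\cosh\zeta(\theta(\lambda)).
\]
By \eqref{bdry}, $\Delta$ is finite and real on $\bbR\setminus\{0\}$, so it extends by reflection to $\bbC\setminus\{0\}$. At $0$ and $\infty$ we have $\Re\zeta(\theta)\to+\infty$, so these points are poles.

If the pole at $0$ has order $n$, then $\zeta(\theta(\lambda))=-n\log\lambda+\mathrm{const}+o(1)$ there. The limit values of $\Im\zeta(\theta)$ at $0$ thus fill an interval of length $\pi n$, and \eqref{strips} gives $n=k$. The same holds at $\infty$.

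In $\bbH$ we have $\Re\zeta(\theta)>0$, so $\Delta\notin[-2,2]$ off the real axis. On the real axis, $\Delta\in[-2,2]$ if and only if $\Re\zeta(\theta)=0$. Hence $\Delta$ is a discriminant, and $E(\Delta)$ is the preimage of the part of $\partial\Pi$ on the hyperbola $y^2=x^2+h_0^2$. By Theorem~\ref{disc} this set is the spectrum of a periodic SMP matrix. Theorem~\ref{main} is proved. \qed

\begin{remark}
The cases of \cite[Section 3]{MY} can be read off afterwards. The pass $\mu$ lies in $\bbH$ exactly when $0\in\Pi$, and it is then the complex critical point. A real $\mu$ gives a T-shaped cut. The Stieltjes case is $m=0$, where both arms of the T are infinite.
\end{remark}

\section{Generic matrices in the functional model}\label{s4}

The matrix built in Section~\ref{s2} may be degenerate. A small change of the measure, which is a first-order step of the Toda flow, removes the degeneration.

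\begin{proposition}
For every discriminant $\Delta$ there is a real generic periodic SMP matrix with $r_{2n+1}>0$, $\rho_{2n}<0$, whose spectrum is $E(\Delta)$.
\end{proposition}

\begin{proof}
Let $A$ be the matrix constructed in the proof of Theorem~\ref{disc}. If $q_{2n}=0$, then \eqref{three} gives
\[
e_{2n}=p_{2n}A^{-1}e_{2n-1}+p_{2n+1}A^{-1}e_{2n+1}.
\]
The supports of the two summands can meet only at the index $2n$, so both are multiples of $e_{2n}$. As $A^{-1}$ is injective, exactly one of $p_{2n},p_{2n+1}$ is nonzero. In the same way, if $\sigma_{2n-1}=0$, then $Ae_{2n-2}$ or $Ae_{2n}$ is a multiple of $e_{2n-1}$, so $q_{2n-2}=0$ or $q_{2n}=0$. It therefore suffices to make all $q_{2n}$ nonzero.

Replace $dx$ by $(1+sx)\,dx$ in the norm of $L$, where $s$ is real and small. The new scalar product is $\langle(I+sA)f,g\rangle$. The spaces $F_n$ are unchanged, and the construction gives a new matrix with the same spectrum, period and signs.

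Let $j$ be even, and let $P_{j-1}$ be the old orthogonal projection onto $F_{j-1}$. The new $j$-th basis vector is proportional to $f=e_j-v$, where $v\in F_{j-1}$ solves $P_{j-1}(I+sA)(e_j-v)=0$. Thus $v=sp_je_{j-1}+O(s^2)$, and the new $q_j$ is a positive multiple of
\[
\langle(A+sA^2)f,f\rangle=q_j+s\,(p_{j+1}^2-p_j^2+q_j^2)+O(s^2).
\]
If $q_j=0$, the coefficient of $s$ is nonzero by the first paragraph. So in any case this expression is nonzero for all small $s\ne0$. By periodicity, only finitely many $j$ need to be considered.
\end{proof}

\end{document}
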